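\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\Prob}[1]{\mathbf{P}\left( #1 \right)}
\newcommand{\Expec}[1]{\mathbf{E}\left[ #1 \right]}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\push}{\texttt{Push}}

\title{Rumor Spreading in Edge-Markovian Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \push\ protocol broadcasts a message by having each node that knows it call one random neighbor per time step. In an \emph{edge-Markovian} graph the network changes while the protocol runs: at each step, absent edges are born with probability $p$ and present ones die with probability $q$. Clementi et al.\ proved in 2013 that, if $p \geqslant 1/n$ and $q=\Omega(1)$, then \push\ informs all $n$ nodes in $O(\log n)$ steps with high probability, whatever the initial graph.

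We give a short, self-contained proof of this theorem. It consists of two lemmas and one potential function. It needs no coupling, no concentration bound, and no separate treatment of small, medium and large informed sets. The key observation is that a node can choose a random neighbor while revealing only one present edge. The same proof gives an explicit bound for every $p>0$ and every $q$, which includes the known bound for independent Erd\H{o}s-R\'enyi graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Context and Objective}

\textit{Rumor spreading} delivers a message to a whole network by means of random calls. In its \push\ version, one source knows the message at the start, and in each time step every informed node passes it to a uniformly chosen neighbor. The method was proposed for the maintenance of replicated databases~\cite{Demers}. Its \textit{completion time}, the number of steps until everyone is informed, is logarithmic on complete graphs~\cite{FG85,Pi87}, on hypercubes and on sufficiently dense random graphs~\cite{FPRU90}.

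For \textit{dynamic} networks, a basic model with memory is the \textit{edge-Markovian} graph of~\cite{CMMPS08}, in which every pair of nodes follows its own two-state Markov chain, with birth probability $p$ and death probability $q$. The main theorem of Clementi, Crescenzi, Doerr, Fraigniaud, Isopi, Panconesi, Pasquale and Silvestri~\cite[Theorem~3]{Source} states that, from any initial graph on $n$ nodes, \push\ completes in $O(\log n)$ steps with high probability\footnote{That is, with probability at least $1-n^{-c}$ for a constant $c>0$. Our proof allows any $c$.} (w.h.p.) whenever
\begin{equation}\label{eq:range}
p \geqslant 1/n \qquad\mbox{and}\qquad q=\Omega(1).
\end{equation}
Their proof rests on five lemmas. Two are couplings, one adding virtual nodes and the other merging consecutive graphs. The third is a bootstrap that informs the first $\Theta(\log n)$ nodes, with different arguments for small and large $p$. The fourth controls the degrees of the informed nodes by repeated Chernoff bounds, and the fifth estimates the growth rate. The conclusion is then drawn in two further phases.

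Several later works study related settings. When the graphs are independent ($p+q=1$) and $p=a/n$, Doerr and Kostrygin~\cite{DK17} find the expected completion time up to an additive constant, and Daknama~\cite{Dak18} does so for the pull and push-pull protocols. Bonasorte~\cite{Bon25} reduces the Markovian case to the independent one through strong stationary times. That reduction assumes $|1-p-q|=O(n^{-\alpha})$ for some $\alpha>0$, which excludes, for instance, $p=1/n$ and $q=1/2$. The conductance bound of Giakkoupis, Sauerwald and Stauffer~\cite{GSS14} does not help when every graph in the sequence is disconnected. Epasto, Isopi and Panconesi~\cite{EIP} obtain logarithmic bounds for unbalanced birth and death rates by coupling with simpler models.\footnote{We know this last work only from its abstract.} The proof in~\cite{Source} is the simplest we know that covers all of~\eqref{eq:range}, and our objective is to give a simpler one.

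\subsection{Framework}

We work in the model of~\cite{Source}, and allow any $n\geqslant 2$, any $0<p\leqslant 1$ and $0\leqslant q\leqslant 1$, any initial graph and any source. The speed of the dynamics will be measured by
\[
\rho=\min\{1,\,p+q\}.
\]
In the range~\eqref{eq:range} we have $\rho\geqslant q=\Omega(1)$.

\paragraph{Remark.}
Two dependencies stand in the way of a direct analysis. The first is \emph{spatial}: the calls of two informed nodes both depend on whether they are adjacent. The second is \emph{temporal}: the informed set depends on the past graphs, and hence is correlated with the present one. The informed nodes might therefore have unusually many edges among themselves and waste their calls on them.

\subsection{Our results}

We prove that the completion time is, w.h.p.,
\[
O\left(\frac1\rho\left(1+\frac1{np}\right)\log n\right).
\]
In the range~\eqref{eq:range} this is $O(\log n)$, the main theorem of~\cite{Source}. For $q=1-p$ it gives Theorems~1 and~2 of that paper. The proof has three steps.

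\begin{enumerate}
\item Fix an uninformed node $v$ and condition on the graph with $v$ deleted. The calls to $v$ become independent, which removes the spatial dependency. This bounds the probability of informing $v$ in terms of the average degree of the informed nodes.
\item Let each informed node test its possible edges in random order, stopping at the first one that is present. Only one present edge per node and step is revealed, and its effect fades geometrically. This bounds the expected average degree \emph{conditionally on the informed set}, which removes the temporal dependency. The bound holds for sets of every size, so no bootstrap is needed.
\item The ratio of uninformed to informed nodes then contracts in expectation, at one rate for all sizes of the informed set.
\end{enumerate}

Some ingredients are borrowed. The ideas of looking at two steps at a time and of controlling the total degree of the informed set come from~\cite{Source}. The second step is an instance of the principle of deferred decisions. Random orderings of neighbors are used to analyze \push\ on static graphs by, for example, Oliveira and Prata~\cite{OP11}, and Peres, Stauffer and Steif~\cite{PSS15} keep track of the edges about which a random walk on dynamical percolation holds information. Our potential is a variant of the reciprocal of the number of informed nodes, which Mosk-Aoyama and Shah~\cite{MS08} use for the growth phase of gossip. No result from these papers is used in the proof.

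\paragraph{Structure of the paper.}
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:two} carries out the first step, and Section~\ref{sec:main} the other two. Section~\ref{sec:conc} discusses the scope of the bound.

\section{Preliminaries}\label{sec:pre}

The edge-Markovian graph $\sG(n,p,q;E_0)$ is a random sequence of graphs $G_t=([n],E_t)$, $t\geqslant 0$, on the node set $[n]=\{1,\dots,n\}$. A pair $e$ of distinct nodes is \emph{present} at time $t$ if $e\in E_t$, and \emph{absent} otherwise. The pairs evolve as independent Markov chains: in one step an absent pair becomes present with probability $p$, and a present pair becomes absent with probability $q$. The set $E_0$ is fixed; a random initial graph is handled by conditioning on it.

Let $I_t$ be the set of informed nodes after step $t$, where $I_0$ contains only the source. In step $t\geqslant1$ the graph first changes to $G_t$. Then every node of $I_{t-1}$ that is not isolated \emph{calls} a neighbor in $G_t$, chosen uniformly and independently, and the called nodes are added to $I_{t-1}$ to form $I_t$. The \emph{state} $(E_t,I_t)$ is a Markov chain, and $|I_{t}|\leqslant 2|I_{t-1}|$.

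We write $\deg_t(u)$ for the degree of $u$ in $G_t$, and
\[
D_t=\frac1{|I_t|}\sum_{u\in I_t}\deg_t(u)
\]
for the average degree of the informed nodes. We use Jensen's inequality only in the form $\Expec{1/Z}\geqslant 1/\Expec{Z}$, for $Z>0$.

\section{Warm up: two steps from an arbitrary state}\label{sec:two}

We first show that the rumor spreads quickly when $D_t$ is small. We look at two steps because, if $q=1$, a present pair is certainly absent one step later.

\begin{lemma}[Reaching a given node]\label{lemma:rate}
For every $t\geqslant 0$, every state $(E_t,I_t)$ and every node $v\notin I_t$,
\[
\Prob{v\in I_{t+2}\mid E_t,I_t}\ \geqslant\ \frac{p\,|I_t|}{4\,(1+3np+D_t)}\,.
\]
\end{lemma}

\proof
All probabilities are conditional on $(E_t,I_t)$. For $r\in\{t+1,t+2\}$, let $A_r$ be the event that some node of $I_t$ calls $v$ in step $r$. For $u\in I_t$, put
\[
x_r(u)=\Prob{\{u,v\}\in E_r},\qquad a_r(u)=\min\{p,\,x_r(u)\}.
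\]
Since $x_{t+2}(u)\geqslant p\,(1-x_{t+1}(u))\geqslant p-x_{t+1}(u)$, we have
\begin{equation}\label{eq:twosteps}
a_{t+1}(u)+a_{t+2}(u)\geqslant p.
\end{equation}

Fix $r$, condition on the graph $G_r-v$, and let $d(u)$ be the degree of $u$ in it. Whether $u$ calls $v$ in step $r$ now depends only on the pair $\{u,v\}$ and on the random choice of $u$. The nodes $u\in I_t$ therefore call $v$ independently, with probabilities
\[
\frac{x_r(u)}{1+d(u)}\ \geqslant\ y_u:=\frac{a_r(u)}{1+np+d(u)}\,.
\]
Each $y_u$ is at most $1/n$, so $y=\sum_{u\in I_t}y_u\leqslant 1$, and hence $\Prob{A_r\mid G_r-v}\geqslant 1-e^{-y}\geqslant y/2$.

A pair absent at time $t$ is present at time $r$ with probability at most $2p$, so $\Expec{d(u)}\leqslant \deg_t(u)+2np$. Averaging over $G_r-v$, Jensen's inequality gives
\[
\Prob{A_r}\ \geqslant\ \frac12\sum_{u\in I_t}\frac{a_r(u)}{1+3np+\deg_t(u)}\,.
\]
By~\eqref{eq:twosteps}, and by Jensen's inequality for a uniformly chosen $u\in I_t$,
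\[
\Prob{v\in I_{t+2}}\ \geqslant\ \frac{\Prob{A_{t+1}}+\Prob{A_{t+2}}}{2}
\ \geqslant\ \frac p4\sum_{u\in I_t}\frac1{1+3np+\deg_t(u)}
\ \geqslant\ \frac{p\,|I_t|}{4\,(1+3np+D_t)}\,.
\]
\qed

\section{The completion time in edge-Markovian graphs}\label{sec:main}

In the stationary graph, the expected degree of a node is at most $np/\rho$. The next lemma shows that, after a short wait, the initial graph and the knowledge of the informed set together add at most $3/\rho$ to this bound, on average over the informed nodes.

\begin{lemma}[The degree of the informed nodes]\label{lemma:degree}
For every $t\geqslant(\ln n)/\rho$,
\[
\Expec{D_t\mid I_t}\ \leqslant\ \frac{np+3}{\rho}\,.
\]
\end{lemma}

\proof
We generate the calls as follows. For each step $r$, each node $u$ has a uniformly ordered list of the $n-1$ pairs containing $u$. The lists are independent of each other and of the graphs. If $u\in I_{r-1}$, then $u$ \emph{tests} the pairs on its list one by one, stops at the first that lies in $E_r$, and calls along it. If there is no such pair, it makes no call. The first neighbor in a uniform order is a uniform neighbor, so this is exactly \push.

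The \emph{transcript} consists of the lists for steps $1,\dots,t$, the tests $(e,r)$ made in these steps, and their outcomes. It determines $I_t$, so it suffices to prove the bound conditionally on each transcript $h$ of positive probability. Fix such an $h$ and let $k=|I_t|$.

Within a step, let the nodes take turns in increasing order. Then the lists and the earlier outcomes always determine which test comes next. By induction on the tests, the transcript equals $h$ if and only if the lists are those of $h$ and, for each test $(e,r)$ recorded in $h$, the pair $e$ has the recorded status at time $r$. For the graphs, conditioning on $h$ thus does nothing more than prescribe the status of certain fixed pairs at certain fixed times up to $t$.

Let $r(e)$ be the last step in which $e$ is tested in $h$, or $0$ if it is never tested. In both cases the status of $e$ at time $r(e)$ is known. The pairs are independent Markov chains, so, given $h$, the pair $e$ evolves from time $r(e)$ on by its usual rule. One step of this rule turns a probability $x$ of being present into $p+(1-p-q)x\leqslant p+(1-\rho)x$. Iterating, with the convention $0^0=1$, we get
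\begin{equation}\label{eq:pair}
\Prob{e\in E_t\mid h}\ \leqslant\ \frac p\rho+(1-\rho)^{t-r(e)}\,\mathbf 1\{e\in E_{r(e)}\}.
\end{equation}

Now sum~\eqref{eq:pair} over all $u\in I_t$ and all pairs $e$ containing $u$. There are fewer than $kn$ summands in all, and in particular fewer than $kn$ with $r(e)=0$. In each step $r\in\{1,\dots,t\}$, at most $k$ pairs are found present, since each informed node finds at most one, and each of these pairs occurs in at most two summands. Therefore
\[
k\,\Expec{D_t\mid h}\ \leqslant\ kn\,\frac p\rho+kn\,(1-\rho)^t+2k\sum_{r=1}^t(1-\rho)^{t-r}
\ \leqslant\ k\left(\frac{np}\rho+1+\frac2\rho\right),
\]
where we used $(1-\rho)^t\leqslant e^{-\rho t}\leqslant 1/n$. Since $1\leqslant 1/\rho$, the lemma follows.
\qed

\medskip\noindent
The two lemmas now give the completion time.

\begin{theorem}\label{thm:main}
Let $n\geqslant2$, $0<p\leqslant1$ and $0\leqslant q\leqslant 1$, and put
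\[
\rho=\min\{1,\,p+q\},\qquad \lambda=\frac{\rho}{64}\cdot\frac{np}{1+np}\,.
\]
For every $E_0$, every source and every $c>0$, the \push\ protocol on $\sG(n,p,q;E_0)$ informs all nodes within
\[
\left\lceil\frac{\ln n}{\rho}\right\rceil+2\left\lceil\frac{(c+2)\ln n}{\lambda}\right\rceil
\]
steps with probability at least $1-n^{-c}$. In particular, if $p\geqslant 1/n$ and $q=\Omega(1)$, the completion time is $O(\log n)$ w.h.p.
\end{theorem}

\proof
Consider the potential
\[
\Phi_t=\frac{n-|I_t|}{|I_t|}\,.
\]
It is always less than $n$, and it is at least $1/n$ unless $I_t=[n]$.

Let $t\geqslant t_0:=\lceil(\ln n)/\rho\rceil$, and write $k=|I_t|$ and $X=|I_{t+2}|-k$. We sum Lemma~\ref{lemma:rate} over the $n-k$ uninformed nodes and take the expectation given $I_t$. Jensen's inequality and Lemma~\ref{lemma:degree} yield
\[
\Expec{X\mid I_t}\ \geqslant\ \frac{p\,k(n-k)}{4\,\bigl(1+3np+(np+3)/\rho\bigr)}
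\ \geqslant\ \frac{\rho\,p\,k(n-k)}{16\,(1+np)}\ =\ 4\lambda\,\frac{k(n-k)}n\,.
\]
The informed set at most doubles in each step, so $k+X\leqslant 4k$ and
\[
\Phi_t-\Phi_{t+2}\ =\ \frac nk-\frac n{k+X}\ =\ \frac{nX}{k(k+X)}\ \geqslant\ \frac{nX}{4k^2}\,.
\]
The last two displays give $\Expec{\Phi_{t+2}\mid I_t}\leqslant(1-\lambda)\Phi_t$, and so $\Expec{\Phi_{t+2}}\leqslant(1-\lambda)\Expec{\Phi_t}$. By Markov's inequality, for every integer $j\geqslant0$,
\[
\Prob{I_{t_0+2j}\neq[n]}\ \leqslant\ n\,\Expec{\Phi_{t_0+2j}}\ \leqslant\ n^2e^{-\lambda j}.
\]
Taking $j=\lceil(c+2)(\ln n)/\lambda\rceil$ proves the first claim. The second follows because $\rho\geqslant q$, and $\lambda\geqslant q/128$ when $p\geqslant 1/n$.
\qed

\section{Conclusions}\label{sec:conc}

We obtained the logarithmic completion time of \push\ on edge-Markovian graphs from estimates of expectations alone. The order $\log n$ is optimal, since the informed set at most doubles in each step. Theorem~\ref{thm:main} attains it whenever $p=\Omega(1/n)$ and $p+q=\Omega(1)$. The proof never needs the graph to be close to stationary, so it also covers the nearly periodic case in which both $p$ and $q$ are close to $1$.

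With an arbitrary initial graph, some dependence on $\rho$ is unavoidable. Take $p=1/n$ and $q=0$, and let $G_0$ consist of an isolated node $v$ and a clique on the other nodes, one of which is the source. In step $t$, a clique node is adjacent to $v$ with probability at most $t/n$, and in that case it calls $v$ with probability at most $1/(n-1)$. Hence $\Prob{v\in I_T}\leqslant T^2/n$, and $\Omega(\sqrt n)$ steps are needed.

A stationary start is a different matter. For $p=\Theta(1/n)$ and $q=o(1)$, Clementi et al.\ sketch a logarithmic bound by a separate argument based on the stationary graph~\cite[Theorem~4]{Source}. That supplementary result does not follow from Theorem~\ref{thm:main}. It would be interesting to know whether the tests of Lemma~\ref{lemma:degree} lead to an equally short proof of it.

\end{document}
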